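\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\Y{\mathbb Y}
\def\F{\mathcal F}\def\O{\mathcal O}\def\Z{\mathcal Z}\def\A{\mathcal A}
\def\e{\epsilon}\def\la{\lambda}\def\G{\Gamma}\def\er{\mathfrak e}
\def\ou{\overline u}\def\uu{\underline u}
\def\LL{\mathsf L}\def\RR{\mathsf R}
\DeclareMathOperator{\Ex}{Ex}

\title{Metastability for nonlinear random perturbations of reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study stochastic reaction-diffusion equations on a bounded domain of $\R^d$ whose noise coefficient depends on the conditional expectation of a function of the terminal state. The noise has size $\sqrt\e$ and the horizon is of order $e^{\la/\e}$. We show that weak solutions exist for every horizon, and that their limits as $\e\to0$ obey a maximum principle on the finite set of stable equilibria. When the hierarchy of cycles does not depend on the feedback, and a non-degeneracy condition holds, all solutions have the same limit, which we compute for any number of stable equilibria. This extends the metastability theory of Freidlin and Koralov to infinite dimensions. The feedback need not be small and, for bistable equations, it may be function-valued.
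\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A noise of size $\sqrt\e$ hardly affects a dissipative system on bounded time intervals, but on intervals of length $e^{\la/\e}$ it moves the system between its attractors. If the noise coefficient depends only on the present state, the theory of Freidlin and Wentzell \cite{FW} generically selects one attractor for each scale $\la$. For transitions and exit times of reaction-diffusion equations we refer to \cite{FJ} and \cite{SS}.

Freidlin and Koralov \cite{FK1,FK2} studied the perturbations associated with the quasi-linear problem
\[
\partial_tu^\e=\frac\e2\sum_{i,j}a_{ij}(x,u^\e)\,\partial_{ij}u^\e+b(x)\cdot\nabla u^\e,\qquad u^\e(0,\cdot)=g .
\]
Here the transition rates depend on the solution and evolve with it. As a result, the process is in general distributed over several attractors, with weights that depend on $\la$. In \cite{FK2} this is proved for two attractors, and a result for a fixed hierarchy of cycles is formulated. Ishii and Souganidis \cite{IS} gave a PDE approach, and Koralov and Tcheuko \cite{KT} treated evolving hierarchies. All these works concern a scalar, uniformly parabolic equation in finite dimensions.

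Cerrai, Guatteri and Tessitore \cite{CGT1} proposed to build the same theory for PDEs. In \cite{CGT2} they studied the reaction-diffusion equation
\begin{equation}\label{main}
\left\{\begin{aligned}
&dX(s)=\big(AX(s)+F(X(s))\big)\,ds+\sqrt\e\,\sigma(X(s),Y(s))\,dW_s,\qquad X(0)=x,\\
&Y(s)=\E\big(g(X(t))\,|\,\F_s\big),\qquad 0\le s\le t,
\end{aligned}\right.
\end{equation}
where $g$ may be function-valued. They proved well-posedness for $\e$ below a threshold that depends on $t$, and a large deviation principle for fixed $t$. These results do not reach the metastable regime $t=e^{\la/\e}$, which is the subject of the present paper.

We first show that \eqref{main} has a solution, on a suitable stochastic basis, for every horizon (Theorem \ref{T1}). We then show that the extreme limits of $\E\,g(X(t))$, taken over all solutions, satisfy a maximum principle on the set of stable equilibria (Theorem \ref{T2}). This requires no genericity of the quasi-potentials. When the hierarchy of cycles is fixed, we deduce that the limit exists and is given by an explicit recursion (Theorem \ref{T3}). For example, take the bistable Allen--Cahn equation with a noise intensity that depends on $\E(X(t)|\F_s)$. At large scales, the law of $X(t)$ converges to the mixture of the two phases that minimizes the intensity, whatever the initial datum (Remark \ref{AC}).

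The arguments of \cite{FK2} rely on a continuous function $u^\e$ with $Y(s)=u^\e(t-s,X(s))$. We have no such function, and our solutions are not known to be unique or Markovian. We keep from \cite{FK1,FK2} the idea of freezing the feedback at a level $c$ and examining the first crossing of that level, but we use only that $Y$ is a martingale. Until $Y$ leaves a small window around $c$, the process $X$ moves between the wells at the rates of the frozen equation. If these transitions lead only to wells where $Y$ is smaller than $c$, then $Y$ is unlikely to leave the window upwards, and optional stopping bounds its initial value. The argument is one-sided, so it applies separately to upper and lower limits, as in the method of Barles and Perthame \cite{BP}.

For this we need transition estimates on exponentially long intervals, for a noise coefficient that is merely adapted. When $d\ge2$ the noise is colored, and the controllability argument of \cite{SS} is not available. We obtain the lower bounds from a finite-rank feedback, in the spirit of Foias and Prodi \cite{FP}, and the upper bounds from F\"ollmer's entropy drift \cite{Fo}.

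Our assumptions on $f$, $\sigma$ and the noise are stronger than those of \cite{CGT2}, because we need recurrence and communication between the wells. We do not prove uniqueness for fixed $\e$. For evolving hierarchies Theorem \ref{T2} still applies, and can identify the limit (Remark \ref{three}), but we do not derive a general description like that of \cite{KT}.

\section{Assumptions}

Let $\O\subset\R^d$, $d\ge1$, be a bounded connected open set with smooth boundary. We set $H=L^2(\O)$, $E=C(\bar\O)$, $E_0=\{x\in E:x|_{\partial\O}=0\}$ and $\Y=E\times\R$. The norms of $E$ and $\Y$ are denoted by $|\cdot|$, and $B(x,\rho)$ is a closed ball of $E_0$. Throughout, $0<\e\le1$ and
\[t_\la:=e^{\la/\e}.\]

\subsection{The coefficients}
\begin{Hypothesis}\label{H1}
\begin{enumerate}
\item[1.] The maps $\sigma:E\times\Y\to E$ and $g:E\to\Y$ are Lipschitz, and $0<\sigma_-\le\sigma(x,y)(\xi)\le\sigma_+$.
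\item[2.] $F(x)(\xi)=f(x(\xi))$, where $f\in C^1(\R)$, $\sup f'<\infty$, and $f(u)\operatorname{sign}u\le C-|u|^m/C$ for some $m>1$ and $C>0$.
\end{enumerate}
\end{Hypothesis}
The function $\sigma(x,y)$ acts on the noise by multiplication. We write $L_\sigma$ for the Lipschitz constant of $\sigma$.

\subsection{The operator $A$}
\begin{Hypothesis}\label{H2}
$A$ is the Dirichlet realization in $H$ of $\frac12\sum\partial_i(a_{ij}\partial_j)$, where $(a_{ij})$ is symmetric, uniformly positive and of class $C^1(\bar\O)$.
\end{Hypothesis}
Let $(e_i)$ be an orthonormal basis with $Ae_i=-\alpha_ie_i$, where $0<\alpha_1<\alpha_2\le\dots$. The semigroup $S(s)$ generated by $A$ is strongly continuous on $E_0$, and compact from $H$ to $E_0$ for $s>0$. Its kernel is non-negative, is bounded by $Cs^{-d/2}$, and has mass at most $1\wedge Ce^{-\alpha_1s}$.

\subsection{The noise}
We take $W_s=\sum_i\sqrt{q_i}\,e_i\beta_i(s)$, with independent Brownian motions $\beta_i$.
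\begin{Hypothesis}\label{H3}
All $q_i$ are positive. If $d=1$ they are bounded. If $d\ge2$, then $\sum_iq_i^{\vartheta}|e_i|^2<\infty$ for some $1<\vartheta<d/(d-2)$.
\end{Hypothesis}
The space $H_0$ has norm $|h|_{H_0}^2=\sum q_i^{-1}\langle h,e_i\rangle_H^2$, and $\|\varphi\|$ is the norm of $L^2(0,\infty;H_0)$. Controls given on a bounded interval are extended by zero.

\subsection{The unperturbed equation}
Let $\Phi_s$ be the semiflow of $u'=Au+F(u)$ on $E_0$, and let $\Z$ be its set of equilibria.
\begin{Hypothesis}\label{H4}
The set $\Z$ is finite.
\end{Hypothesis}
Let $O_1,\dots,O_n$ be the asymptotically stable equilibria and $N=\{1,\dots,n\}$. The basin $D_i$ of $O_i$ is open, and its compact subsets are uniformly attracted to $O_i$. Since $\Phi_1$ is continuous and compact, we can fix disjoint balls $B_i=B(O_i,r_0)$ that are uniformly attracted to their centers.
\begin{Hypothesis}\label{H5}
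The points $g(O_1),\dots,g(O_n)$ lie on a line of $\Y$.
\end{Hypothesis}
This is automatic if $g$ is scalar, for every $n$, and if $n=2$, for every $g$. We write the line as $y_c=y_0+c(y_1-y_0)$, define $g_i\in\R$ by $g(O_i)=y_{g_i}$, and set $I=[\min g_i,\max g_i]$. We also fix a continuous affine map $\pi:\Y\to\R$ with $\pi(y_c)=c$.

\section{Quasi-potentials and cycles}\label{S3}

For $y\in\Y$ and $i\ne j$, let $V_{ij}(y)$ be the infimum of $\frac12\|\varphi\|^2$ over the controls for which the solution of
\[\psi'=A\psi+F(\psi)+\sigma(\psi,y)\varphi,\qquad\psi(0)=O_i,\]
enters $D_j$. These functions are finite, positive and continuous (Proposition \ref{P7}).

\subsection{Exit sets}
Fix $c\in I$ and $\la>0$. Add a point $\dagger$ to $N$. Give the arrow $i\to j$ the cost $V_{ij}(y_c)$, and the arrow $i\to\dagger$ the cost $\la$. A \emph{forest} on a non-empty set $K\subset N$ is a choice of one arrow from each point of $K$, with no closed loop. Its cost is the sum of the costs of its arrows. We define
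\[\Ex_\la(c,K)=\{j\in(N\setminus K)\cup\{\dagger\}:\text{ some forest on $K$ of minimal cost has an arrow to }j\}.\]
These are the typical exits from $K$ of the frozen dynamics, with $\dagger$ meaning that the time $t_\la$ runs out.

\subsection{The hierarchy}
We recall the construction of cycles from \cite[Section 2]{FK2}, for fixed $c$. Singletons are cycles, with $V_{\{i\},j}=V_{ij}(y_c)$. A cycle $\G\ne N$ has \emph{depth} $d_\G(c)=\min_{j\notin\G}V_{\G,j}$. Suppose that this minimum is attained at a single point $\nu(\G)$. Among the maximal cycles constructed so far there is then a loop $\G_1,\dots,\G_m$, with $\nu(\G_k)\in\G_{k+1}$ and indices modulo $m$. Its union $\G$ is a new cycle, with \emph{children} $\G_k$, and
\begin{equation}\label{rec}
V_{\G,j}=\max_kd_{\G_k}+\min_k\,(V_{\G_k,j}-d_{\G_k}),\qquad j\notin\G .
\end{equation}
The construction ends with $N$, and $d_N=\infty$. A cycle is strictly deeper than its children.

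Suppose that the minimizers are unique for every $c\in I$. By continuity, the cycles and the map $\nu$ are then independent of $c$. We attach to each cycle, recursively, a level $c_\G\in I$, a scale $\la_\G$, and the barrier function
\[b_\G(c)=\max\{d_\G(c'):c'\text{ between }c_\G\text{ and }c\}\quad(c\ne c_\G),\qquad b_\G(c_\G)=0 .\]
For singletons, $c_{\{i\}}=g_i$ and $\la_{\{i\}}=0$. If $\G$ has children $\G_k$, we set, with $\max\emptyset=0$,
\[\LL_\G(c)=\max\{b_{\G_k}(c):c_{\G_k}<c\},\qquad\RR_\G(c)=\max\{b_{\G_k}(c):c_{\G_k}>c\}.\]
On $I$, the function $\LL_\G$ is non-decreasing and $\RR_\G$ is non-increasing. Unless they agree on an interval, there is a unique $c_\G\in I$ with $\LL_\G<\RR_\G$ on its left and $\LL_\G>\RR_\G$ on its right. We then put
\[\la_\G=\max_k\max\{\la_{\G_k},\,b_{\G_k}(c_\G)\}.\]

\begin{Hypothesis}\label{H6}
The minimizers $\nu(\G)$ are unique for every $c\in I$, and $\LL_\G$ and $\RR_\G$ never agree on an interval of positive length.
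\end{Hypothesis}
The first condition is void if $n=2$. The second excludes a tie between two barrier heights. Without feedback, this is a tie between equally deep wells.

Let $I_\G(\la)=\{c\in I:b_\G(c)\le\la\}$. It is a closed interval containing $c_\G$, and we write $\Pi_\G^\la$ for the nearest point projection onto it. The maximal cycles with $\la_\G<\la$ form a partition of $N$, and we call them \emph{blocks}. Let $\Lambda$ be the countable set formed by the numbers $\la_\G$, the numbers $d_\G(c_\G)$, and the local maximum values of the functions $d_\G$.

For $\la>\la_N$ we set $u_i(\la)=c_N$. For $\la<\la_N$ outside $\Lambda$, let $\G^1$ be the block containing $i$, and $\G^{l+1}$ the block containing $\nu(\G^l)$. We set
\begin{equation}\label{formula}
u_i(\la)=\Pi^\la_{\G^1}\circ\Pi^\la_{\G^2}\circ\dots\circ\Pi^\la_{\G^n}(c).
\end{equation}
We will see that this does not depend on $c$. In words, the wells of $\G$ reach the common value $c_\G$ at the scale $\la_\G$. Afterwards they follow the well $\nu(\G)$, as far as the barriers of height at most $\la$ allow.

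\section{Main results}

\begin{Definition}
A \emph{solution} of \eqref{main} with horizon $t$ and initial datum $x\in E_0$ consists of a stochastic basis satisfying the usual conditions, a noise $W$ relative to its filtration, a continuous adapted $E_0$-valued process $X$, and a c\`adl\`ag version $Y$ of $\E(g(X(t))|\F_s)$, such that for $s\le t$
\begin{equation}\label{mild}
X(s)=S(s)x+\int_0^sS(s-r)F(X(r))\,dr+\sqrt\e\int_0^sS(s-r)\sigma(X(r),Y(r))\,dW_r .
\end{equation}
\end{Definition}
This is the notion of \cite{CGT2}, except that the basis is not prescribed.

\begin{Theorem}\label{T1}
Under Hypotheses \ref{H1}--\ref{H3}, a solution exists for every $\e$, every $t>0$ and every $x\in E_0$.
\end{Theorem}

We write $\Theta=\pi(Y)$. For a compact interval $J\subset[1,\infty)$, let $\ou_i^\e(J)$ be the least number $a$ with the following property: for every solution, with any horizon $t$ and any initial datum, almost surely
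\[\Theta(s)\le a\qquad\text{whenever }t-s\in J\text{ and }X(s)\in B_i .\]
We define the upper semicontinuous function
\[\ou_i(\la)=\lim_{h\downarrow0}\,\limsup_{\e\to0}\,\ou^\e_i([t_{\la-h},t_{\la+h}]).\]
The function $\uu_i\le\ou_i$ is defined symmetrically from lower bounds.

\begin{Theorem}\label{T2}
Assume Hypotheses \ref{H1}--\ref{H5}. The functions $\uu_i,\ou_i$ take values in $I$, and equal $g_i$ for small $\la$. If $x\in D_i$ and $\e\log t(\e)\to\la>0$, then for any solutions starting from $x$ with horizons $t(\e)$, the distance from $\E\,g(X_\e(t(\e)))$ to $\{y_c:\uu_i(\la)\le c\le\ou_i(\la)\}$ tends to zero.

Moreover, let $\emptyset\ne K\subset N$, $c\in I$, $\la>0$ and $\Ex=\Ex_\la(c,K)$.
\begin{enumerate}
\item[(M1)] Let $0<\mu<\la$. If $\max_K\ou(\mu)\le c$, and $\ou_j<c$ on $[\mu,\la]$ for all $j\in N\cap\Ex$, then $\max_K\ou(\la)\le c$.
\item[(M2)] If $\max_K\ou(\la)=c$ and $\dagger\notin\Ex$, then $\ou_j(\la)\ge c$ for some $j\in\Ex$.
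\end{enumerate}
The same holds for $\uu$, with minima in place of maxima and the comparisons with $c$ reversed.
\end{Theorem}

\begin{Theorem}\label{T3}
Assume Hypotheses \ref{H1}--\ref{H6}. Let $x\in D_i$ and $\e\log t(\e)\to\la\in(0,\infty)\setminus\Lambda$. Then, for any solutions starting from $x$ with horizons $t(\e)$,
\[\lim_{\e\to0}\E\,g(X_\e(t(\e)))=y_{u_i(\la)} .\]
For every $\la>\la_N$, we have $\E\,g(X(t))\to y_{c_N}$ uniformly over all $x\in E_0$, all $t\ge t_\la$ and all solutions.

If $n=2$, $g_1=0$ and $g_2=1$, then in both cases the law of the terminal state converges weakly to $(1-u)\delta_{O_1}+u\,\delta_{O_2}$, where $y_u$ is the limit above.
\end{Theorem}

\begin{Remark}\label{AC}
Let $f(u)=bu-u^3$ with $\alpha_1<b<\alpha_2$. A non-zero equilibrium $z$ is an eigenfunction of $-A+z^2$ with eigenvalue $b<\alpha_2$, so it has a sign. The positive equilibrium $O$ is unique. Hence $\Z=\{0,\pm O\}$, and the stable equilibria are $\pm O$. Take $g(x)=(x,0)$, so that $y_c=((2c-1)O,0)$ and $I=[0,1]$. Let $\sigma(x,y)$ be a spatial constant $\mathfrak s(y)$. By symmetry and scaling,
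\[V_{12}(y)=V_{21}(y)=v/\mathfrak s(y)^2\]
for some $v>0$. Suppose that $c\mapsto\mathfrak s(y_c)$ has a unique minimizer $c^*$ in $[0,1]$. Then Hypothesis \ref{H6} holds, $c_N=c^*$ and $\la_N=v/\mathfrak s(y_{c^*})^2$. Beyond this scale, the law of $X(t)$ converges to $(1-c^*)\delta_{-O}+c^*\delta_O$, however weak the dependence of $\mathfrak s$ on $y$.
\end{Remark}

\begin{Remark}\label{three}
Here is a case where the hierarchy changes. Let $n=3$ and $g_1<g_2<g_3$. Suppose that $V_{23}(y_c)-V_{21}(y_c)$ has the sign of $c-c_0$, for some $c_0\in(g_1,g_3)$. Let $\max_Id_{\{2\}}<\la<\min\{d_{\{1\}}(g_1),d_{\{3\}}(g_3)\}$. Then (M1) gives $\uu_i(\la)=\ou_i(\la)=g_i$ for $i=1,3$, and (M2) gives $\uu_2(\la)=\ou_2(\la)=c_0$.
\end{Remark}

\section{The stochastic convolution and the solution map}

The first lemma follows the computation in \cite[Section 5]{CGT2}, keeping track of long times.

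\begin{Lemma}\label{L51}
There are $\kappa<1$ and a function $\chi(s)=Cs^{-\kappa/2}e^{-\alpha_1s/2}$ such that
\begin{equation}\label{chi}
|S(s)(ah)|\le\chi(s)\,|a|\,|h|_{H_0},\qquad a\in E,\ h\in H_0 .
\end{equation}
For a progressively measurable $E$-valued process $a$, let $Z_a(s)=\int_0^sS(s-r)a(r)\,dW_r$. For large $p$,
\begin{equation}\label{Zp}
\E\sup_{s\le T}|Z_a(s)|^p\le C_{p,T}\int_0^T\E|a(r)|^p\,dr .
\end{equation}
The laws of the processes $Z_a$ with $|a|\le\sigma_+$ are tight in $C([0,T];E_0)$, and they satisfy
\begin{equation}\label{tail}
\P\big(\sup_{s\le T}|Z_a(s)|>r\big)\le C(1+T)e^{-r^2/C}.
\end{equation}
\end{Lemma}

\begin{proof}
Put $b_i=S(s)(ae_i)(\xi)$. The kernel bounds and Parseval's identity give $|b_i|\le|a||e_i|$ and $\sum b_i^2\le Cs^{-d/2}|a|^2$. By H\"older's inequality, $\sum q_ib_i^2\le Cs^{-\kappa}|a|^2$, where $\kappa=\frac d2(1-1/\vartheta)$ if $d\ge2$ and $\kappa=\frac12$ if $d=1$. Writing $S(s)=S(s/2)^2$ and using Minkowski's inequality, we get $\sum q_ib_i^2\le\chi(s)^2|a|^2$. This implies \eqref{chi}.

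Take $\alpha>0$ with $2\alpha+\kappa<1$. The factorization formula writes $Z_a$ as the image of
\[U(r)=\int_0^r(r-r')^{-\alpha}S(r-r')a(r')\,dW_{r'}\]
under an operator that is compact from $L^{p_0}((0,T)\times\O)$ to $C([0,T];E_0)$, for large $p_0$. The Burkholder--Davis--Gundy and Young inequalities give \eqref{Zp}. If $|a|\le\sigma_+$, then $|U(r,\xi)|_{L^p(\Omega)}\le C\sqrt p$ for all $p\ge p_0$. By Minkowski's inequality, the $L^{p_0}$ norm of $U$ obeys the same moment bounds. This proves tightness, and \eqref{tail} for $T=1$. Finally, by the exponential decay of $S$, $\sup_{s\le T}|Z_a|$ is at most a constant times the largest supremum of the convolutions restarted on the unit intervals. A union bound gives \eqref{tail}.
\end{proof}

Next we consider, for $x\in E_0$ and $\er\in C([0,T];E_0)$ with $\er(0)=0$, the equation
\begin{equation}\label{sal}
u(s)=S(s)x+\int_0^sS(s-r)F(u(r))\,dr+\er(s).
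\end{equation}
The Lipschitz property below is due to Salins \cite{Sa}; see also \cite[Section 6]{CGT2}.

\begin{Lemma}\label{L52}
Equation \eqref{sal} has a unique solution. It is Lipschitz in $(x,\er)$ for the supremum norms, with a constant depending only on $T$. Moreover, with $C$ independent of $T$,
\begin{equation}\label{down}
|u(s)|\le C\big(1+\sup|\er|+\min\{|x|,s^{-1/(m-1)}\}\big).
\end{equation}
\end{Lemma}

\begin{proof}
Compare $\pm(u-\er)$ with $C'(1+\sup|\er|)+z(s)$, where $z'=-z^m/C'$ and $z(0)=|x|$. This gives \eqref{down}, hence global existence. For two solutions, $v=(u_1-\er_1)-(u_2-\er_2)$ solves $v'=Av+b\,(v+\er_1-\er_2)$, with $b$ bounded and $b\le k:=\max\{\sup f',0\}$. If $\bar\er=\sup|\er_1-\er_2|$, then $(|x_1-x_2|+2\bar\er)e^{ks}-\bar\er$ is a supersolution and its negative is a subsolution.
\end{proof}

We will also use the following fact:
\begin{equation}\label{compact}
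\Big\{\int_0^sS(s-r)\big(b(r)+a(r)\varphi(r)\big)dr:\ s\ge0,\ \ |a|,|b|,\|\varphi\|\le M\Big\}\ \text{ is relatively compact in }E_0 .
\end{equation}
Indeed, by \eqref{chi} the integral over $r>s-h$ is uniformly small with $h$, and the rest is the image of a bounded set under $S(h)$. By \eqref{down} and \eqref{compact}, $u(1)$ stays in a compact set when $x$ ranges over all of $E_0$ and $\er$ over a compact set.

\section{Proof of Theorem \ref{T1}}

We discretize the conditioning, as in \cite{CDL}, and then use the compactness of martingales, as is customary for weak solutions of forward-backward equations \cite{MZZ}.

\emph{Step 1.} Let $Y$ be any progressively measurable $\Y$-valued process. By Lemma \ref{L52}, \eqref{Zp} and Picard iteration, \eqref{mild} has a unique solution $X^Y$. The map $Y\mapsto X^Y$ is continuous from convergence in $ds\otimes d\P$-measure to $L^p(\Omega;C([0,t];E_0))$. By Lemma \ref{L51}, the processes $X^Y$ are tight and bounded in every $L^p$, uniformly in $Y$.

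Let $P_l$ be finite-rank contractions of $\Y$ converging strongly to the identity. For a tight family of $\Y$-valued random variables $\xi$ that is bounded in $L^4$,
\begin{equation}\label{Pl}
\lim_{l\to\infty}\sup_\xi\E|\xi-P_l\xi|^2=0 .
\end{equation}
In particular, their expectations form a relatively compact set.

\emph{Step 2.} Let $\mathcal G^m_s$ be the finite $\sigma$-algebra generated by the events $\{\beta_i(r)\le a\}$ with $i\le m$, $r\le s$, $|a|\le m$ and $r,a\in2^{-m}\mathbb Z$. The $\mathcal G^m$-adapted processes that are constant on the intervals $[k2^{-m},(k+1)2^{-m})$ form a finite product of copies of $\Y$. On this space the map $Y\mapsto\E(g(X^Y(t))|\mathcal G^m_\cdot)$ is continuous, and its range is relatively compact by \eqref{Pl}. Schauder's theorem gives a fixed point $Y^m$. We set $X^m=X^{Y^m}$.

By \eqref{Pl} and Jensen's inequality, $\E\int_0^t|Y^m-P_lY^m|^2ds\to0$ as $l\to\infty$, uniformly in $m$. The process $M=P_lY^m$ is a finite-dimensional martingale, bounded in $L^2$. Orthogonality of increments gives
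\[\E\int_0^{t-h}|M(s+h)-M(s)|^2\,ds\le C_l\,h ,\]
so $M$ is bounded in $L^2(\Omega;W^{1/4,2}(0,t))$. Therefore $(Y^m)$ is tight in $L^2(0,t;\Y)$.

\emph{Step 3.} By Skorokhod's theorem, copies of a subsequence of $(X^m,Y^m,(\beta_i))$ converge almost surely to some $(X,Y,(\beta_i))$. Let $(\F_s)$ be the usual augmentation of the filtration generated by $X$, $\int_0^\cdot Y$ and $(\beta_i)$. Independence of increments passes to the limit, so the $\beta_i$ are $(\F_s)$-Brownian motions. The left derivative of $\int_0^\cdot Y$ is a predictable version of $Y$.

We test the equation for $X^m$ against $e_i$. The stochastic integrands converge almost surely in $L^2(0,t;\ell^2)$ and the driving processes converge uniformly, so the stochastic integrals converge in probability \cite[Lemma 2.1]{DGT}. Hence $X=X^Y$. In particular, $(\F_s)$ is already generated by $\int_0^\cdot Y$ and $(\beta_i)$.

Let $s<s'\le t$. Let $\Psi$ be a bounded Lipschitz function of finitely many variables $\int_0^rY$ and $\beta_i(r)$, with $r\le s$ dyadic. Evaluated on the $m$-th approximation, $\Psi$ differs by $o(1)$ in $L^2$ from a $\mathcal G^m_s$-measurable variable. The fixed point identity and uniform integrability then give, in the limit,
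\[\E\Big[\Psi\int_s^{s'}\big(Y(r)-g(X(t))\big)\,dr\Big]=0 .\]
Let $\hat Y$ be the c\`adl\`ag version of $\E(g(X(t))|\F_\cdot)$. It follows that $\int_0^\cdot(Y-\hat Y)\,dr$ is a continuous martingale of finite variation, so it vanishes. Thus $(X,\hat Y)$ is a solution. \qed

\smallskip
We record a consequence of Step 1. For solutions with $t\ge1$ and events $G\in\F_{t-1}$ of positive probability, the laws of $X(t)$ given $G$ are uniformly tight and have uniformly bounded moments. This follows from Lemma \ref{L51}, \eqref{down} and the remark after \eqref{compact}. By \eqref{Pl}, the averages $\E(g(X(t))|G)$ lie in a fixed compact convex set $\mathcal Y\subset\Y$. Hence, for all $\e$ and all solutions,
\begin{equation}\label{Ycomp}
Y(s)\in\mathcal Y\qquad\text{for }s\le t-1 .
\end{equation}
We enlarge $\mathcal Y$ so that it contains $\{y_c:c\in I\}$.

\section{Controlled paths}

We say that $\psi\in C([0,T];E_0)$ is an \emph{$\eta$-path} for $(y,\varphi)$ if
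\[\sup_{s\le T}\Big|\psi(s)-S(s)\psi(0)-\int_0^sS(s-r)\big[F(\psi(r))+\sigma(\psi(r),y)\varphi(r)\big]dr\Big|\le\eta .\]
The duration $T$ is arbitrary. The path is \emph{exact} if $\eta=0$, and \emph{free} if $\varphi=0$. A piece of an $\eta$-path is a $2\eta$-path, and errors add under concatenation. By \eqref{chi}, dropping the control adds at most $C\|\varphi\|$ to the error. Replacing $y$ by a function that stays within $\eta$ of $y$ adds at most $C\eta\|\varphi\|$.

Let $\A_j^\eta$ be the set of starting points of free $\eta$-paths that end in the interior of $B_j$. It is open, by Lemma \ref{L52}.

\begin{Lemma}\label{L71}
Let $M,\rho>0$.
\begin{enumerate}
\item[1.] On $[0,T]$, an $\eta$-path with $\|\varphi\|\le M$ stays within $C_{M,T}\,\eta$ of the exact path with the same data.
\item[2.] Let $\mathcal B$ be $B_i$ or a compact subset of $D_i$. There is $T$ such that, for small $\eta$, every free $\eta$-path starting in $\mathcal B$ lies in $B(O_i,\rho)$ from time $T$ on, and never meets $\A^\eta_j$ for $j\ne i$.
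\item[3.] There is $T$ such that, for small $\eta$, every $\eta$-path with $\|\varphi\|\le M$ comes at distance less than $\rho$ from $\Z$ in every time interval of length $T$.
\item[4.] The equilibria can be ordered so that each $z\in\Z\setminus\{O_1,\dots,O_n\}$ is a limit of points whose trajectories converge to strictly lower equilibria.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. The function $\chi$ belongs to $L^q$ for some $q>2$. By Lemma \ref{L52}, \eqref{chi} and H\"older's inequality, the difference $w$ satisfies $|w(s)|\le C\eta+CM(\int_0^s|w|^p)^{1/p}$ for some $p<\infty$. We conclude by Gronwall's lemma.

2. We may assume $\rho\le r_0$. Choose $T$ with $\Phi_s(\mathcal B\cup B_i)\subset B(O_i,\rho/2)$ for $s\ge T$, and apply part 1 on the intervals $[kT,(k+2)T]$. If the path met $\A_j^\eta$, there would be a free $2\eta$-path from $\mathcal B$ to $B_j$. Continued by the semiflow, it would end in both $B_i$ and $B_j$.

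3. We use the standard gradient structure \cite{He}. The energy $\mathcal E(x)=\frac12|(-A)^{1/2}x|_H^2-\int_\O\int_0^{x(\xi)}f$ decreases strictly along non-constant trajectories, and $\mathcal E\circ\Phi_s$ is continuous on $E_0$ for $s>0$. Since $\Phi_1(E_0)$ is relatively compact and $\Z$ is finite, every trajectory converges to an equilibrium. By compactness, all trajectories come within $\rho/2$ of $\Z$ before some fixed time $T'$. Among $k$ consecutive intervals of length $T'$, there is one on which the control has norm at most $M/\sqrt k$. On it, the path is free with error $2\eta+CM/\sqrt k$, and part 1 applies.

4. We order the equilibria by energy. Suppose that all trajectories starting near $z$ converge to equilibria of energy at least $\mathcal E(z)$. We show that $z$ is asymptotically stable. As $z$ is isolated, it is enough to prove stability. Otherwise there are $x_k\to z$, $s_k\to\infty$ and a small $r>0$ with $|\Phi_{s_k}x_k-z|=r$. Along a subsequence, $\Phi_{s_k}x_k\to x$. For $s>0$ we have $\mathcal E(z)\le\mathcal E(\Phi_{s+s_k}x_k)\le\mathcal E(\Phi_1x_k)\to\mathcal E(z)$. Thus $\mathcal E(\Phi_sx)$ is constant, and $x$ is an equilibrium at distance $r$ from $z$. This is a contradiction.
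\end{proof}

\subsection{Tracking a path}
Let $R_h=\sum_{i\le n_h}e^{-\alpha_ih}e_i\otimes e_i$, where $n_h\ge1/h$ is so large that $R_h$ has norm at most $2$ on $E$. These operators are bounded from $E$ to $H_0$. On $H$ they are self-adjoint and converge strongly to the identity as $h\to0$. Since $S(s):H\to E$ is compact, for $s>0$ we have
\begin{equation}\label{Rh}
\lim_{h\to0}\big|S(s)(1-aR_ha^{-1})\big|_{\mathcal L(E)}=0,
\end{equation}
uniformly for $a$ in compact subsets of $\{a\in E:\sigma_-\le a\le\sigma_+\}$.

\begin{Lemma}\label{L72}
For every $M$ there are $L,\eta_0>0$ and $R=R_h$ with the following property. Let $\psi$ be an exact path for $(y,\varphi)$, with $y\in\mathcal Y$, $\|\varphi\|\le M$ and $\operatorname{dist}(\psi(0),\Z)\le\eta_0$. Let $Y:[0,T]\to\mathcal Y$ be measurable, and let $X$ solve
\[X(s)=S(s)X(0)+\int_0^sS(s-r)\big[F(X)+a\,\big(\varphi-LR(w/a)\big)\big](r)\,dr+\er(s),\]
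where $a=\sigma(X,Y)$ and $w=X-\psi$. Suppose that $|w(0)|\le\eta_0$, that $|\er|\le\eta\le\eta_0$, and that $|Y-y|\le\eta$ wherever $\varphi\ne0$. Then
\[|w(s)|\le4e^{-s}|w(0)|+8\eta,\qquad s\le T .\]
\end{Lemma}

\begin{proof}
We take $\eta_0\le1/14$. By \eqref{down} and \eqref{compact}, $\psi$ stays within $\eta_0$ of a compact set $\mathcal K$ that depends only on $M$. Let $\ell$ be a Lipschitz constant of $F$ on the $1$-neighborhood of $\mathcal K$. Choose $L>1$ such that
\[\frac\ell{L-1}+L_\sigma M\Big(\int_0^\infty e^{-2(L-1)s}\chi(s)^2\,ds\Big)^{1/2}\le\frac14 .\]
By \eqref{Rh} and dominated convergence, we can then choose $R$ such that
\[L\int_0^\infty e^{-(L-1)s}\sup_a\big|S(s)(1-aRa^{-1})\big|_{\mathcal L(E)}\,ds<\frac14,\]
where $a$ ranges over the compact set $\sigma(\mathcal K\times\mathcal Y)$. For small $\eta_0$, this remains true with $\mathcal K$ replaced by its $14\eta_0$-neighborhood.

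We rewrite the equation for $w$ with the semigroup $S_L(s)=e^{-Ls}S(s)$:
\begin{align*}
w(s)={}&S_L(s)w(0)+\er(s)-L\int_0^sS_L(s-r)\er(r)\,dr\\
&+\int_0^sS_L(s-r)\big[F(X)-F(\psi)+(a-\sigma(\psi,y))\varphi+L(1-aRa^{-1})w\big](r)\,dr .
\end{align*}
We may assume $\eta>0$. Set $\omega(s)=e^{-s}|w(0)|+2\eta$, so that $\omega(r)\le e^{s-r}\omega(s)$ for $r\le s$. On an initial interval where $|w|\le13\eta_0$, let $Q=\sup|w|/\omega$. Our choices give $Q\le2+Q/2$. Hence $|w|\le4\omega\le12\eta_0$ on that interval, and by continuity on all of $[0,T]$.
\end{proof}

Note that the correction $LR(w/a)$ has norm at most $C_M(|w(0)|+\eta\sqrt T)$ in $L^2(0,T;H_0)$.

\begin{Proposition}\label{P7}
The functions $V_{ij}$ are finite, positive and continuous. For $y\in\mathcal Y$ and $\delta>0$ there is $\eta>0$ such that every $\eta$-path for $(y,\varphi)$ from $B(O_i,\eta)$ to $B_j$ satisfies $\frac12\|\varphi\|^2\ge V_{ij}(y)-\delta$.
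\end{Proposition}

\begin{proof}
\emph{Step 1: finiteness.} The segment $\psi(s)=(1-s)O_i+sO_j$ solves $\psi'=A\psi+F(\psi)+b$, with $b\in C([0,1];E)$. Put $a=\sigma(\psi,y)$ and $\varphi_h=R_h(b/a)$. By \eqref{Rh}, $\psi$ is an $o(1)$-path for $(y,\varphi_h)$ as $h\to0$. The $\varphi_h$ are uniformly bounded in $E$. By Lemma \ref{L52} and Gronwall's lemma, the exact path ends in $B_j$ for small $h$.

\emph{Step 2: the lower bound.} We may assume $\|\varphi\|\le M:=(2V_{ij}(y))^{1/2}$. Fix a small $\rho$, take $\eta\le\rho$, and continue the path by the semiflow until it ends in $B(O_j,\rho)$. Set $z_0=O_i$. Given $z_{l-1}\ne O_j$, consider the piece of the path from its last visit to $B(z_{l-1},\rho)$ until its next visit to a ball $B(z_l,\rho)$ with $z_l\in\Z$. The $z_l$ are distinct, so we reach $O_j$ with at most $|\Z|$ pieces. By Lemma \ref{L71}(3), their durations are bounded independently of small $\eta$. By Lemma \ref{L71}(1), for small $\eta$ the exact path $\psi_l$ with the same starting point and control as the $l$-th piece ends in $B(z_l,2\rho)$.

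Now start from $O_i$ and track $\psi_1,\psi_2,\dots$ in succession, using Lemma \ref{L72} with $Y=y$ and no error. The closed-loop equation is locally well posed, and the lemma excludes blow-up. The initial mismatches satisfy $m_1\le\rho$ and $m_{l+1}\le4m_l+3\rho$. We obtain an exact path from $O_i$ to $B(O_j,C\rho)\subset D_j$, whose control has norm at most $\|\varphi\|+C\rho$. Here $C$ does not depend on $\rho$. Hence $M\le\|\varphi\|+C\rho$, as required.

\emph{Step 3.} An exact path with a small control is a free path with a small error, so $V_{ij}>0$ by Lemma \ref{L71}(2). An exact path for $(y',\varphi)$ is a $C|y-y'|\|\varphi\|$-path for $(y,\varphi)$. Thus Lemma \ref{L71}(1) gives upper semicontinuity, and Step 2 gives lower semicontinuity; any given $y$ can be added to $\mathcal Y$.
\end{proof}

\section{Transitions with an adapted noise coefficient}

A pair $(X,Y)$ on $[0,\infty)$ is \emph{admissible} if $Y$ is adapted, c\`adl\`ag and $\mathcal Y$-valued, and $X$ solves \eqref{mild} with an $\F_0$-measurable initial datum. We write \emph{w.h.p.} for ``with probability tending to one as $\e\to0$, uniformly over the pairs considered''.

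If we shift an admissible pair by a stopping time $\tau$ and condition on an event of $\F_\tau$, it remains admissible. So every estimate below also holds conditionally after a stopping time. By \eqref{tail}, for each $\eta>0$ and all sufficiently small $\gamma>0$,
\begin{equation}\label{noise}
\sup_{s\le t_\gamma}\sqrt\e\,|Z_{\sigma(X,Y)}(s)|\le\eta\qquad\text{w.h.p.}
\end{equation}
On this event $X$ is a free $\eta$-path on $[0,t_\gamma]$. This estimate does not require $Y\in\mathcal Y$.

\begin{Lemma}\label{L81}
Let $\psi,y,\varphi$ be as in Lemma \ref{L72}, and let $0<\rho,\eta\le\eta_0$. Consider admissible pairs with $|X(0)-\psi(0)|\le\rho$, and with $|Y-y|\le\eta$ wherever $\varphi\ne0$. Then, for small $\e$,
\[\P\big(|X(T)-\psi(T)|\le4e^{-T}\rho+8\eta\big)\ge\exp\Big(-\frac{(\|\varphi\|+3C_M(\rho+\eta\sqrt T))^2}{2\e}\Big).\]
\end{Lemma}

\begin{proof}
Let $v=\varphi-LR(w/a)$, switched off at time $T$ or when its $L^2$ norm reaches $m=\|\varphi\|+2C_M(\rho+\eta\sqrt T)$. By Girsanov's theorem, $W-\e^{-1/2}\int_0^\cdot v$ is a noise under a probability $\tilde\P$ of relative entropy at most $m^2/(2\e)$. With $\tilde\P$-probability tending to one, the new stochastic term is bounded by $\eta$ on $[0,T]$. In that case Lemma \ref{L72} shows that $v$ is not switched off before $T$, and that the event $G$ of the statement occurs. We conclude by the entropy inequality $\tilde\P(G)\log(1/\P(G))\le m^2/(2\e)+\log2$.
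\end{proof}

\begin{Lemma}\label{L82}
Let $\rho,\gamma>0$. For small $\e$, an admissible pair enters $\bigcup_jB(O_j,\rho)$ before time $t_\gamma$, except with probability at most $\exp(-t_{\gamma/2})$.

Moreover, for $\rho,\eta>0$ and all sufficiently small $\gamma$, w.h.p. there is $j$ such that $X(t_\gamma)\in B(O_j,\rho)$ and $X(0)\in\A_j^\eta$.
\end{Lemma}

\begin{proof}
We may take $\rho$ as small as we like. By Lemma \ref{L71}(3) and \eqref{noise}, w.h.p. $X$ enters some $B(z,\rho)$, $z\in\Z$, within a fixed time. If $z$ is not one of the $O_j$, choose $x\in B(z,\rho)$ whose trajectory converges to a lower equilibrium $z'$. Apply Lemma \ref{L81} to this trajectory, with $\varphi=0$, initial distance $2\rho$, $T$ large and $\eta=\rho/(16\sqrt T)$. We reach $B(z',\rho)$ with probability at least $e^{-C\rho^2/\e}$, where $C$ does not depend on $\rho$.

After at most $|\Z|$ such moves we are in some $B(O_j,\rho)$. For small $\rho$, this happens within a fixed time with probability at least $e^{-\gamma/(4\e)}$. Repeating the attempt proves the first claim. The second follows from the first, applied with $\gamma/2$, together with \eqref{noise} and Lemma \ref{L71}(2).
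\end{proof}

\begin{Proposition}\label{P83}
Let $y\in\mathcal Y$ and $\delta>0$. For every small $\eta$ there is $T_0\ge1$ such that the following holds for small $\e$. Let $(X,Y)$ be admissible, with $|Y-y|\le\eta$ and $X(0)\in B(O_i,\eta)$. Let $\tau=\inf\{s\ge T_0:X(s)\in\bigcup_lB(O_l,\eta)\}$. Then, for $j\ne i$,
\[e^{-(V_{ij}(y)+\delta)/\e}\le\P\big(X(\tau)\in B(O_j,\eta)\big)\le\P\big(X\text{ meets }\A_j^\eta\text{ on }[0,\tau]\big)\le e^{-(V_{ij}(y)-\delta)/\e}.\]
\end{Proposition}

\begin{proof}
Write $V=V_{ij}(y)$. Choose an exact path from $O_i$ to the interior of $B_j$ with $\frac12\|\varphi\|^2<V+\delta/2$, and let $T$ be its duration. For small $\eta$, Lemma \ref{L81} gives $\P(X(T)\in B_j)\ge e^{-(V+3\delta/4)/\e}$. Given this event, Lemma \ref{L71}(2) and \eqref{noise} show that $X(T_0)\in B(O_j,\eta)$ w.h.p., if $T_0$ is large. This proves the first inequality. The second holds because $\eta<r_0$.

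For the third, let $G$ be the event that $X$ meets $\A_j^\eta$ on $[0,t_\gamma]$, with $\gamma$ as in \eqref{noise}. By Lemma \ref{L82}, $\P(\tau>t_\gamma)$ is superexponentially small. So it suffices to bound $p=\P(G)$, which we may assume positive. Let $\tilde\P$ have density
\[D_\infty=\frac{1_G+\e p}{p(1+\e)}\le\frac1p ,\]
so that $\tilde\P(G)\ge1/(1+\e)$. The density martingale $D$ is bounded and bounded away from zero. We decompose it as $D=D_0+\sum_l\int h_l\,d\beta_l+D^\perp$, with $D^\perp$ orthogonal to the $\beta_l$. Set $v=\sqrt\e\,D_-^{-1}\sum_l\sqrt{q_l}\,h_le_l$. Then $W-\e^{-1/2}\int_0^\cdot v$ is a noise under $\tilde\P$. We apply It\^o's formula to the convex function $D\log D$ and discard the non-negative terms coming from $D_0$ and $D^\perp$. This gives
\[\tfrac12\tilde\E\|v\|^2\le\e\,\E(D_\infty\log D_\infty)\le-\e\log p .\]

With $\tilde\P$-probability tending to one, $G$ occurs and the new stochastic term is bounded by $\eta$ on $[0,t_\gamma]$. Suppose that, in addition, $\frac12\|v\|^2\le V$. Follow $X$ until it is in $\A_j^\eta$, and then follow a free $\eta$-path to $B_j$. This is a $C\eta$-path with parameter $y$ and control of norm at most $\|v\|$. For small $\eta$, Proposition \ref{P7} gives $\frac12\|v\|^2\ge V-\delta/2$. Hence $-\e\log p\ge V-\delta/2-o(1)$.
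\end{proof}

The sequence of visited wells need not be Markovian, so we use the following version of a lemma of Freidlin and Wentzell. Given weights $p_{ij}$, let $p(\phi)$ be their product over the arrows of a forest $\phi$.

\begin{Lemma}\label{L84}
Let $(\xi_k)$ be a $(\mathcal G_k)$-adapted sequence in $N\cup\{\dagger\}$, with $\xi_0\in K$. Suppose that for $i\in K$ and $l\ne i$,
\[0<a^{-1}p_{il}\le\P(\xi_{k+1}=l\,|\,\mathcal G_k)\le a\,p_{il}\qquad\text{on }\{\xi_k=i\}.\]
Then $\xi$ leaves $K$ at $j$ with probability at most $a^{2n}\sum'p(\phi)/\sum p(\phi)$. Here $\sum$ runs over all forests on $K$, and $\sum'$ over those with an arrow to $j$.
\end{Lemma}

\begin{proof}
For weights $p'_{il}\in[a^{-1}p_{il},ap_{il}]$, let $h$ solve $\sum_lp'_{il}(h_l-h_i)=0$ on $K$, with $h=1_{\{j\}}$ outside $K$. By the matrix-tree formula \cite[Chapter 6, Lemma 3.3]{FW}, $h_i$ is the total $p'$-weight of the forests that lead from $i$ to $j$, divided by the total $p'$-weight of all forests. So $h$ obeys the stated bound on $K$.

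Choose $p'$ maximizing $\sum_Kh_i$. Then $\sum_lp''_{il}(h_l-h_i)\le0$ for every allowed row $p''_{i\cdot}$. Otherwise, by the maximum principle, substituting this row would increase $h$. Therefore $h(\xi_k)$, stopped on leaving $K$, is a supermartingale.
\end{proof}

\begin{Proposition}\label{P85}
Let $K,c,\la,\Ex$ be as in Theorem \ref{T2}. There is $\eta>0$ such that the following holds for all small $h>0$. Let $(X,Y)$ be admissible, with $|Y-y_c|\le\eta$ and $X(0)\in\bigcup_{i\in K}B_i$. Let $\tau$ be the hitting time of $\bigcup_{j\in N\cap\Ex}B_j$. Then, w.h.p.,
\begin{enumerate}
\item[1.] on $[0,\tau\wedge t_{\la+h}]$, $X$ avoids $\A_j^\eta$ for all $j\in N\setminus(K\cup\Ex)$;
\item[2.] if $\dagger\notin\Ex$, then $\tau\le t_{\la-h}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
There is $\Delta>0$ such that a forest with an arrow to a point outside $K\cup\Ex$ costs at least $\Delta$ more than the minimum. Take $\delta<\Delta/(4n+2)$, take $\eta$ and $T_0$ from Proposition \ref{P83}, and let $3h<\min\{\delta,\la\}$. By Lemma \ref{L71}(2), w.h.p. $X$ goes from $B_i$ to $B(O_i,\eta)$ within a fixed time, avoiding the other sets $\A^\eta_j$. So we may assume that it starts there.

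Iterating the stopping time of Proposition \ref{P83} divides the trajectory into steps, each of length at least one. Let $\xi_k$ be the well reached after $k$ steps. At each step, send $\xi$ to $\dagger$ independently with probability $1/t_{\la'}$, where $|\la'-\la|\le3h$. Lemma \ref{L84} applies with $a=e^{2\delta/\e}$. Thus $\xi$ leaves $K$ at a given $j\notin\Ex$ with probability at most $Ce^{(4n\delta-\Delta)/\e}$.

For such $j\in N$, the conditional probability of meeting $\A_j^\eta$ during a step is at most $2e^{2\delta/\e}$ times the conditional probability that $\xi$ moves to $j$ in that step. We sum over the steps up to the exit from $K$. The probability of meeting $\A^\eta_j$ during these steps is at most $Ce^{((4n+2)\delta-\Delta)/\e}$, which tends to zero.

For $\la'=\la+2h$, w.h.p. no killing occurs in the first $t_{\la+h}+1$ steps. This gives part 1. For $\la'=\la-3h$, w.h.p. killing occurs within $t_{\la-2h}$ steps. If $\dagger\notin\Ex$, then w.h.p. $\xi$ has reached $\Ex$ before that. By Lemma \ref{L82}, w.h.p. all these steps last at most $T_0+t_{h/2}$. This gives part 2.
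\end{proof}

\section{Proof of Theorem \ref{T2}}

By \eqref{Ycomp}, a solution coincides with an admissible pair up to time $t-1$, and $\Theta$ is a uniformly bounded martingale on $[0,t-1]$. Below, $o(1)$ is deterministic and uniform over solutions. By symmetry, we treat only $\ou$.

\emph{Step 1: the terminal state.} Fix $\la>0$. Apply Lemma \ref{L82} on $[t-1-t_\gamma,t-1]$, and then \eqref{noise} and Lemma \ref{L52} on $[t-1,t]$. It follows that, conditionally on the past at any stopping time $\tau\le t-t_\la$, the state $X(t)$ lies w.h.p. in any given neighborhood of $\{O_1,\dots,O_n\}$. Since its conditional moments are bounded, almost surely
\begin{equation}\label{line}
|Y(s)-y_{\Theta(s)}|+\operatorname{dist}(\Theta(s),I)\le o(1)\qquad\text{for all }s\le t-t_\la .
\end{equation}
Hence $\uu_i$ and $\ou_i$ take values in $I$.

By Lemma \ref{L71}(2) and \eqref{noise}, there is $\gamma_0>0$ such that a solution restarted in $B_i$ avoids the interiors of the other $B_j$ for a time $t_{\gamma_0}$, w.h.p. So $Y(\tau)=g(O_i)+o(1)$ if $X(\tau)\in B_i$ and $t_\la\le t-\tau\le t_{\gamma_0}$. Thus $\uu_i=\ou_i=g_i$ on $(0,\gamma_0)$.

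\emph{Step 2: a bound away from the wells.} Fix $\eta>0$ and a small $\gamma$. For a stopping time $\tau$, Lemma \ref{L82} and optional stopping at $\tau+t_\gamma$ give
\begin{equation}\label{forward}
\Theta(\tau)\le\max\{\ou^\e_j(J):X(\tau)\in\A^\eta_j\}+o(1)\qquad\text{on }\{t-\tau-t_\gamma\in J\}.
\end{equation}
The term $o(1)$ does not depend on $J$. If $x\in D_i$ and $\eta$ is small, then $x\notin\A_j^\eta$ for $j\ne i$. So \eqref{forward} at $\tau=0$, together with \eqref{line}, proves the claim about $\E\,g(X_\e(t(\e)))$.

\emph{Step 3: freezing the feedback.} Take $\eta$ from Proposition \ref{P85}, and $\theta>0$ with $3\theta|y_1-y_0|\le\eta$. Let $h$ be small, and let $J^*=[t_{\mu'},t_{\la+h}]$ for some $\mu'>0$. Suppose that
\begin{equation}\label{low}
\ou_j^\e(J^*)\le c-2\theta\qquad\text{for all }j\in N\cap\Ex .
\end{equation}
Let $\tau_0\le\tau_1$ be stopping times, and let $G\in\F_{\tau_0}$ have positive probability. Assume that on $G$ we have $X(\tau_0)\in\bigcup_KB_i$ and $t-\tau_0,\,t-\tau_1\in J^*$. Set
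\[\zeta=\tau_1\wedge\inf\{s\ge\tau_0:|\Theta(s)-c|\ge2\theta\}.\]
We claim that, given $G$, w.h.p.
\begin{equation}\label{good}
X(\zeta)\notin\A_j^\eta\ \text{ for }j\in N\setminus(K\cup\Ex),\qquad\text{and}\qquad\zeta-\tau_0\le t_{\la-h}\ \text{ if }\dagger\notin\Ex .
\end{equation}
Indeed, keep $Y$ on $[\tau_0,\zeta)$, replace it by $y_c$ afterwards, and solve \eqref{mild} from $X(\tau_0)$. By \eqref{line}, Proposition \ref{P85} applies to this pair. Its first component equals $X$ on $[\tau_0,\zeta]$. Before $\zeta$ we have $\Theta>c-2\theta$, so by \eqref{low} it visits no $B_j$ with $j\in\Ex$. The claim follows.

\emph{Step 4: proof of (M2).} Suppose that $\ou_j(\la)<c$ for all $j\in\Ex$. Choose $\theta$, and then $h$, so small that with $J^*=[t_{\la-h},t_{\la+h}]$ we have \eqref{low} and $\max_K\ou^\e(J^*)\le c+\theta$ for small $\e$.

Let $i\in K$ satisfy $\ou_i(\la)=c$. Let $\tau_0$ be the first time $s$ at which $t-s\in[t_{\la-h/2},t_{\la+h/2}]$, $X(s)\in B_i$ and $\Theta(s)\ge c-\theta$. Along a sequence $\e\to0$, there are solutions for which $G=\{\tau_0<\infty\}$ has positive probability. By right-continuity, the three conditions hold at $\tau_0$.

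Take $\tau_1=\tau_0+2t_{\la-h}$ and $\gamma<\la-h$. On the event \eqref{good} we have $\zeta<\tau_1$, and \eqref{forward} gives $\Theta(\zeta)\le c+\theta+o(1)$. So $\Theta$ has left the window downwards, that is, $\Theta(\zeta)\le c-2\theta$. Optional stopping now gives the contradiction
\[c-\theta\le\E(\Theta(\tau_0)|G)=\E(\Theta(\zeta)|G)\le c-2\theta+o(1).\]

\emph{Step 5: proof of (M1).} We use upper semicontinuity and the compactness of $[\mu,\la]$. For every small $\theta$ there is a small $h$ such that, for small $\e$, \eqref{low} holds with $J^*=[t_{\mu-h},t_{\la+h}]$, and
\[\max_K\ou^\e(J_0)\le c+\theta/2,\qquad\text{where }J_m:=[t_{\mu-h},\,t_{\mu+h}+m].\]
We prove by induction that $\max_K\ou^\e(J_m)\le c+\theta$ for all integers $m\ge0$ with $J_m\subset J^*$, if $\e$ is below a threshold independent of $m$.

Suppose that this holds for $m$ and fails for $m+1$, at the well $i\in K$. Let $\tau_0$ be the first time $s$ at which $t-s\in J_{m+1}$, $X(s)\in B_i$ and $\Theta(s)\ge c+\theta$. For some solution, $G=\{\tau_0<\infty\}$ has positive probability. On $G$ we have $t-\tau_0\notin J_0$, so we may take $\tau_1=t-t_\mu$.

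For $\gamma<\mu$ and small $\e$, we have $t-\zeta-t_\gamma\in J_m$ and $t-\tau_1-t_\gamma\in J_0$. On the event \eqref{good}, the induction hypothesis and \eqref{forward} give $\Theta(\zeta)\le c+\theta+o(1)<c+2\theta$. So either $\Theta(\zeta)\le c-2\theta$, or $\zeta=\tau_1$. In the second case, \eqref{forward} with $J_0$ gives $\Theta(\zeta)\le c+\theta/2+o(1)$. Therefore
\[c+\theta\le\E(\Theta(\tau_0)|G)=\E(\Theta(\zeta)|G)\le c+\theta/2+o(1).\]
The error does not depend on $m$, so this is impossible for small $\e$. The induction is complete, and $\max_K\ou(\la)\le c+\theta$. It remains to let $\theta\to0$. \qed

\section{Proof of Theorem \ref{T3}}

We begin with two combinatorial lemmas. The first is classical. We prove it by the duality argument for optimal branchings \cite{Ed}.

\begin{Lemma}\label{L101}
Let $\G\ne N$ be a cycle. Then $\Ex_\la(c,\G)\subset\{\nu(\G),\dagger\}$. This set equals $\{\dagger\}$ if $\la<d_\G(c)$, and $\{\nu(\G)\}$ if $\la>d_\G(c)$. Also, $\Ex_\la(c,N)=\{\dagger\}$.
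\end{Lemma}

\begin{proof}
The last claim is obvious. For a cycle $\G$ with children $\G_k$, set
\[\omega_\G=d_\G-\max_kd_{\G_k},\qquad\omega'_\G=d_\G\wedge\la-\max_k(d_{\G_k}\wedge\la).\]
Then $0\le\omega'_\G\le\omega_\G$, with $\omega'_\G=\omega_\G$ exactly when $d_\G\le\la$. Let $\Omega_\G(i)$ and $\Omega'_\G(i)$ be the sums of $\omega$ and $\omega'$ over the cycles $\G'$ with $i\in\G'\subset\G$. By induction from \eqref{rec},
\begin{equation}\label{dual}
V_{\G,j}-d_\G=\min_{i\in\G}\big(V_{ij}-\Omega_\G(i)\big),\qquad\max_{i\in\G}\Omega'_\G(i)=d_\G\wedge\la .
\end{equation}
So every arrow of a forest on $\G$ costs at least the sum of $\omega'$ over the cycles $\G'\subset\G$ that it leaves. Each such cycle is left by some arrow. Hence the forest costs at least $\Sigma=\sum_{\G'\subset\G}\omega'_{\G'}$. The inequality is strict if the forest has an arrow to a point outside $\G\cup\{\nu(\G),\dagger\}$, or to $\nu(\G)$ when $\la<d_\G$, or to $\dagger$ when $\la>d_\G$. It remains to show, by induction, that $\Sigma$ is attained.

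Suppose that some child has depth greater than $\la$. Then $\omega'_\G=0$, and we take the union of optimal forests on the children. It has no loop, because the deep child is left only through $\dagger$.

Suppose next that all children have depth at most $\la$. For each $i\in\G$ there is a spanning tree of $\G$, directed to $i$, of cost $\sum_{\G'\subset\G,\ i\notin\G'}\omega_{\G'}=\Sigma-\Omega'_\G(i)$. It is built recursively. In the child containing $i$, use its tree directed to $i$. In every other child $\G_k$, choose by \eqref{dual} a point $i_k$ with $V_{i_k\nu(\G_k)}=\Omega_{\G_k}(i_k)$, and use the tree directed to $i_k$ followed by the arrow $i_k\to\nu(\G_k)$. Finally, by \eqref{dual}, for a suitable $i$ there is an arrow from $i$ of cost $\Omega'_\G(i)$. It goes to $\nu(\G)$ if $d_\G\le\la$, and to $\dagger$ otherwise.
\end{proof}

\begin{Lemma}\label{L102}
For every cycle, $\la_\G<d_\G(c_\G)$. If $\G$ has children $\G_k$ and $\max_k\la_{\G_k}<\la<\la_\G$, then $\bigcap_kI_{\G_k}(\la)=\emptyset$.
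\end{Lemma}

\begin{proof}
The first claim is clear for singletons. Otherwise, let $D=\max_kd_{\G_k}(c_\G)<d_\G(c_\G)$, and drop the index from $\LL_\G$ and $\RR_\G$. Suppose that $\LL(c_\G)>D$, so that $c_\G>\min I$. As $c\uparrow c_\G$, continuity of the depths gives
\[\LL(c_\G)\le\max\{\LL(c),D+o(1)\},\qquad\RR(c)\le\max\{\RR(c_\G),D+o(1)\}.\]
Since $\LL(c)<\RR(c)$, we get $D<\LL(c_\G)<\RR(c_\G)$. Symmetrically, $\RR(c_\G)>D$ implies $D<\RR(c_\G)<\LL(c_\G)$. So neither can occur, and $b_{\G_k}(c_\G)\le D$ for all $k$. By induction, $\la_{\G_k}<d_{\G_k}(c_{\G_k})\le D$. Hence $\la_\G\le D$.

For the second claim, note that $\max_kb_{\G_k}=\max\{\LL,\RR\}$, and that this exceeds $\la$ at $c_\G$. For $c>c_\G$ we have $\LL(c)\ge\LL(c_\G)$, and also $\LL(c)\ge\lim_{c'\downarrow c_\G}\RR(c')=\RR(c_\G)$. The case $c<c_\G$ is symmetric. So $\max_kb_{\G_k}>\la$ on all of $I$.
\end{proof}

We now write $I_\G(\la)=[\ell_\G(\la),r_\G(\la)]$ and $M_\G=\max_{i\in\G}\ou_i$. We prove by induction on the cycles that, for $\la>\la_\G$,
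\begin{align}
M_\G(\la)&\le r_\G(\la),\label{a}\\
M_\G(\la)&\le\max\{\ell_\G(\la),\,\ou_{\nu(\G)}(\la)\}\qquad\text{if }\G\ne N\text{ and }\la\notin\Lambda .\label{b}
\end{align}

\emph{Step 1: \eqref{a} implies \eqref{b}.} Suppose that $c=M_\G(\la)$ violates \eqref{b}. By (M2) and Lemma \ref{L101}, $d_\G(c)\ge\la$. On the other hand, $\ell_\G(\la)<c\le r_\G(\la)$, and $d_\G\le\la$ on this interval. Since $\la\notin\Lambda$, we must have $c=r_\G(\la)>c_\G$ and $d_\G(c)=\la$. Hence $r_\G(\mu)<c$ for all $\mu<\la$.

By upper semicontinuity, there is $\mu\in(\la_\G,\la)$ with $\max_{[\mu,\la]}\ou_{\nu(\G)}<c$. Choose $c'<c$ larger than this maximum and than $r_\G(\mu)$. Then \eqref{a} at $\mu$ and (M1) at the level $c'$ give $M_\G(\la)\le c'$, a contradiction.

\emph{Step 2: proof of \eqref{a}.} We may assume $r_\G(\la)<\max I$. Then there are levels $c>r_\G(\la)$, arbitrarily close to $r_\G(\la)$, with $d_\G(c)>\la$. We can take them different from the $c_{\G_k}$. For such $c$ we have $\Ex_\la(c,\G)=\{\dagger\}$. By (M1), it suffices to find one $\mu<\la$ with $M_\G(\mu)\le c$. For a singleton, any small $\mu$ will do.

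Otherwise, since $c>c_\G$, we have $\RR_\G(c)<\LL_\G(c)$ and $\RR_\G(c)\le\RR_\G(c_\G)\le\la_\G<\la$. By Lemma \ref{L102}, we also have $\la_{\G_k}<b_{\G_k}(c)\le\LL_\G(c)$ for all $k$. So we can choose $\mu\notin\Lambda$ with
\[\max\{\RR_\G(c),\max_k\la_{\G_k}\}<\mu<\min\{\LL_\G(c),\la\}.\]
Since $\RR_\G(c)<\mu$, every child has $\ell_{\G_k}(\mu)\le c$. Since $\mu<\LL_\G(c)$, some child has $r_{\G_k}(\mu)<c$, and for this child \eqref{a} gives $M_{\G_k}(\mu)\le c$. We go backwards around the loop of children, applying \eqref{b} to each. This gives $M_\G(\mu)\le c$, and the induction is complete.

\emph{Step 3: scales below $\la_N$.} Let $\la<\la_N$ and $\la\notin\Lambda$. For every block $\G$, \eqref{a}, \eqref{b} and their counterparts for $\uu$ give
\begin{equation}\label{sandwich}
\Pi^\la_\G\big(\uu_{\nu(\G)}(\la)\big)\le\min_\G\uu(\la)\le\max_\G\ou(\la)\le\Pi^\la_\G\big(\ou_{\nu(\G)}(\la)\big).
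\end{equation}
There are at most $n$ blocks, so the sequence $\G^1,\dots,\G^n$ in \eqref{formula} contains a full loop. The block $\G^{l+1}$ meets the parent of $\G^l$ and is disjoint from $\G^l$. Since cycles are nested or disjoint, the parent of $\G^{l+1}$ is contained in the parent of $\G^l$. Therefore the blocks of the loop have a common parent $\G$, and they are all of its children.

By maximality of the blocks, $\la<\la_\G$. By Lemma \ref{L102}, their intervals have no common point. The composition of the projections onto two intervals is the projection onto their intersection if they meet, and is constant otherwise. Hence the composition in \eqref{formula} is constant. Iterating \eqref{sandwich}, we get $\uu_i(\la)=\ou_i(\la)=u_i(\la)$. The first claim of the theorem, for these scales, follows from Theorem \ref{T2}.

\emph{Step 4: scales above $\la_N$.} Since $d_N=\infty$, we have $I_N(\la)=\{c_N\}$. So \eqref{a} and its counterpart give $\uu_i(\la)=\ou_i(\la)=c_N$ for all $i$ and all $\la>\la_N$. For any solution with $t\ge t_\la$, \eqref{forward} and \eqref{line} then give $Y(t-t_\la)=y_{c_N}+o(1)$ almost surely. Taking expectations proves the uniform convergence.

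Finally, let $n=2$. By Step 1 of the proof of Theorem \ref{T2}, the law of the terminal state concentrates near $\{O_1,O_2\}$. Its weight near $O_2$ is $\pi(\E\,g(X(t)))+o(1)$, which proves the last claim. \qed

\end{document}
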